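\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title[A formula for the equivariant genus]
{A twisted Rasmussen invariant determines the equivariant genus of a strongly invertible knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{strongly invertible knot, equivariant genus, crosscap number, Bar-Natan homology, full twist}

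\begin{abstract}
We give an algebraic formula for the equivariant genus of every marked strongly invertible knot. It is expressed by filtration levels in the Bar-Natan homology, twisted by a double cover, of finitely many links constructed from a diagram of the knot. This answers the strong form of a question of Hirasawa, Hiura and Sakuma. A second instance of the formula gives the least first Betti number of a spanning surface of an arbitrary knot, and hence its crosscap number up to an error of one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{strong inversion} of a smooth knot $K\subset S^3$ is an orientation-preserving smooth involution $h$ of $S^3$ which preserves $K$ and whose axis $\Fix(h)$ meets $K$ in two points. These points divide the axis into two arcs. If $\delta$ is one of them, the triple $(K,h,\delta)$ is called a \emph{marked strongly invertible knot}.

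\begin{definition}[\cite{HHS}]
The \emph{equivariant genus} $g(K,h,\delta)$ is the least genus of a Seifert surface $S$ for $K$ with $h(S)=S$ and $S\cap\Fix(h)=\delta$.
\end{definition}

For periodic knots the analogous number is the ordinary genus $g(K)$, by a theorem of Edmonds \cite{Edm}, so knot Floer homology determines it \cite{OS}. Hirasawa, Hiura and Sakuma \cite{HHS} found that strong inversions behave differently: the difference $g(K,h,\delta)-g(K)$ takes every non-negative value. They asked \cite[Question 6.1]{HHS} for a computable, algebraically defined invariant which estimates the equivariant genus, or better determines it, and which is not merely an invariant of equivariant concordance.

The equivariant genus has since been computed for all $2$-bridge knots, by geometric methods \cite{HHS2}. Lower bounds come from knot Floer homology \cite{DMS} and from equivariant signatures \cite{DP}, but they bound four-dimensional quantities. The natural candidate for an exact answer was real knot Floer homology \cite{Xiao}. However, Binns, Guth and Xiao \cite{BGX} showed that its Alexander grading does not detect the equivariant genus.

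We answer the question in its strong form, using Khovanov homology. Let $M$ be a compact connected $3$-dimensional submanifold of $S^3$ with connected boundary, let $\ell\subset\partial M$ be a simple closed curve, and let $w\in H^1(M;\ZZ/2)$. From a Heegaard diagram of $M$ and an integer $N\ge0$ we draw a link diagram in the punctured plane. It consists of $\ell$ and about $N$ parallel copies of each attaching circle, with full twists inserted along the $1$-handles, and it winds around the puncture as prescribed by $w$. Its cube of resolutions gives a finite filtered complex over $\ZZ/2$. A filtration level in the homology of this complex, analogous to Rasmussen's invariant \cite{Ras}, defines
\[
s_N(M,\ell,w)\in\ZZ\cup\{-\infty\}
\]
(Definition \ref{def:s}). This number is computed from the diagram by linear algebra.

Given $(K,h,\delta)$, let $Q$ be the exterior of the $\theta$-curve $(K\cup\Fix(h))/h$ in $S^3/h\cong S^3$, and let $w$ be the mod $2$ linking number with the image of the axis. There is an explicit sequence of curves $\ell_t\subset\partial Q$, $t\in\ZZ$, which run along the images of $K$ and $\delta$ (Section \ref{sec:main}). Recall that $(K,h,\delta)$ always has an \emph{intravergent diagram} \cite{BI,HHS}. This is a diagram for which $h$ is the half-turn about a vertical line and $\delta$ is the vertical arc at the central crossing.

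\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. If $(K,h,\delta)$ has an intravergent diagram with $n$ crossings, and the Heegaard diagram of $Q$ is the one obtained from it in Section \ref{sec:main}, then
\[
g(K,h,\delta)=1-\max_{|t|\le 2n}s_N(Q,\ell_t,w)\qquad\text{for all }N\ge 2^{Cn}.
\]
\end{theorem}

\begin{corollary}\label{cor:question}
There is a computable, algebraically defined, integer-valued invariant of marked strongly invertible knots which equals the equivariant genus. It does not descend to the equivariant concordance group.
\end{corollary}

The paper \cite{HHS} also raises the problem of estimating crosscap numbers of general knots algebraically; for alternating knots the Jones polynomial does this \cite{KL}. Let $\gamma(K)$ be the crosscap number, and let $b(K)=\min(2g(K),\gamma(K))$ be the least first Betti number of a spanning surface. Then $\gamma(K)=b(K)$ unless $\gamma(K)=2g(K)+1$, in which case $\gamma(K)=b(K)+1$ \cite{Clark}.

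\begin{theorem}\label{thm:band}
Let $K$ be a knot with an $n$-crossing diagram, $n\geq 1$. Let $E$ be its exterior, with the Heegaard diagram obtained from the knot diagram. Let $\lambda_t\subset\partial E$ be the curve of slope $t$, and let $w$ be the non-zero class in $H^1(E;\ZZ/2)$. Then
\[
b(K)=1-\max_{|t|\le4n}s_N(E,\lambda_t,w)\qquad\text{for all }N\ge2^{Cn}.
\]
\end{theorem}

Both theorems follow from one statement about surfaces which may be one-sided. A \emph{$w$-orientation} of a submanifold of $M$ is an orientation of its preimage in the double cover defined by $w$ which the deck transformation reverses. Let $\chi(M,\ell,w)$ be the largest Euler characteristic of a connected $w$-orientable surface properly embedded in $M$ with boundary $\ell$. Maxima over empty sets are $-\infty$. Call a simplicial triangulation of $M$ \emph{adapted} if the co-cores of the $2$-handles lie in its $1$-skeleton and $\ell$ is a normal curve meeting each edge at most once.

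\begin{theorem}\label{thm:general}
The sequence $s_N(M,\ell,w)$ is non-decreasing in $N$. If $M$ has an adapted triangulation with $\tau$ tetrahedra, then
\[
s_N(M,\ell,w)=\chi(M,\ell,w)\qquad\text{for all }N\ge2^{14\tau}.
\]
\end{theorem}

The links involved are exponentially large, so these are exact formulas and not efficient ones. We return to this point in Section \ref{sec:size}.

\medskip

Section \ref{sec:basic} sets up the twisted homology. In Section \ref{sec:links} we construct the links and analyze the complex of a full twist. Section \ref{sec:states} evaluates $s_N$, and Section \ref{sec:bound} shows when the sequence stabilizes. Theorems \ref{thm:main} and \ref{thm:band} are deduced in Section \ref{sec:main}.

We end the introduction with the origins of the method. Modelling a $1$-handle by full twists is due to Rozansky \cite{Roz} and Willis \cite{Wil}, and Manolescu, Marengon, Sarkar and Willis \cite{MMSW} applied it to Rasmussen invariants. Modelling a $2$-handle by parallel copies is due to Manolescu and Neithalath \cite{MN}. Our $s_N$ is patterned on the lasagna Rasmussen invariants of Ren and Willis \cite{RW}. The relation of crossingless curves in Khovanov homology to surfaces in $3$-manifolds appears in work of Asaeda and Frohman \cite{AF} and of Hogancamp, Rose and Wedrich \cite{HRW}. Twisted orientations were used by Chen \cite{Chen} for links in $\RR P^3$, and twisted annular theories by Beliakova, Putyra and Wehrli \cite{BPW}. What is needed here beyond these ideas is a complex that sees exactly the quotients of invariant Seifert surfaces, an exact evaluation of its filtration, and an explicit stage at which the answer is reached.

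\section{Basic facts concerning twisted Bar-Natan homology}\label{sec:basic}

Throughout, $\FF=\ZZ/2$, and $|X|$ is the number of components of $X$.

\subsection{The complex}
Let $\Pi=\RR^2\setminus\{0\}$, and let $\hat\Pi\to\Pi$ be the connected double cover. A \emph{coloring} of a compact submanifold $X$ of $\Pi$ or of $\Pi\times[0,1]$ is a section of this cover over $X$. The set $\Col(X)$ of colorings is either empty or an affine space over $\FF$ of dimension $|X|$.

For a closed $1$-manifold $Z\subset\Pi$, let $V(Z)$ be the space of functions $\Col(Z)\to\FF$. It is zero if some circle of $Z$ encloses the origin. Otherwise each $f\in V(Z)$ is a multilinear polynomial in affine coordinates, whose degree does not depend on the coordinates. Put
\[
q(f)=|Z|-2\deg f,\qquad q(0)=\infty .
\]
On a direct sum, $q$ is the minimum over the summands. The symbols $[j]$ and $\{j\}$ add $j$ to the homological degree and to $q$, respectively. A linear map is \emph{filtered} if it does not decrease $q$.

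A cobordism $W\subset\Pi\times[0,1]$ from $Z$ to $Z'$ induces the map
\[
(W_*f)(x')=\sum_{x\in\Col(W),\ x|_{Z'}=x'}f(x|_Z).
\]
This is functorial, and $q(W_*f)\ge q(f)+\chi(W)$. Indeed, when the spaces are non-zero, a birth adds a variable, a death sums over a variable, a merge restricts to a hyperplane, and a split extends by zero from a hyperplane.

Over a disk in $\Pi$, trivialize the cover so that colors lie in $\FF$, and let a dot on a cobordism act as multiplication by the color at that point. Then a sphere has value $0$, a dotted sphere has value $1$, and two dots equal one dot. A tube between sheets of colors $x_1,x_2$ acts as $x_1+x_2+1$. These are the relations of Bar-Natan's graded category of dotted cobordisms for the Frobenius algebra $\FF[u][x]/(x^2+ux)$, specialized at $u=1$ \cite{BN,Tur}. Hence every graded homotopy equivalence in that category, performed inside a disk of $\Pi$, gives a filtered homotopy equivalence after applying $V$.

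For a tangle diagram $T$, let $\br T$ be its cube of resolutions, where a resolution with $r$ one-smoothings is shifted by $[r]\{r\}$. The zero-smoothing of a positive braid generator is the identity braid. We use two standard facts \cite{BN,BN2}. A closed circle in a disk can be replaced by two shifted copies of the empty diagram. For oriented $T$ with $n_\pm$ crossings of each sign, the homotopy type of $\br T[-n_-]\{n_+-2n_-\}$ is invariant under Reidemeister moves. In particular, adding two crossings by a second Reidemeister move shifts $\br T$ by $[1]\{1\}$.

\subsection{The canonical basis}
Let $D\subset\Pi$ be a link diagram. A \emph{twisted orientation} of $D$ is an orientation of its preimage in $\hat\Pi$ which the deck transformation reverses. The following is the twisted form of the theorem of Lee, Rasmussen and Turner. The argument by edge colorings is that of Bar-Natan and Morrison \cite{BM}.

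\begin{lemma}\label{lem:basis}
The homology of $V\br D$ has a basis $\{[o]\}$ indexed by the twisted orientations of $D$. The equivalence of a Reidemeister move in $\Pi$ sends $[o]$ to $[o]$. The map of a saddle sends $[o]$ to the class of the resulting twisted orientation if $o$ extends over the saddle, and to $0$ otherwise.
\end{lemma}

\begin{proof}
The indicator functions of colorings of resolutions form a basis of $V\br D$. Each such coloring restricts to a coloring of the edges of $D$, and the differential preserves this restriction. The summand belonging to a fixed edge coloring is a tensor product over the crossings.

If the four colors at a crossing agree, the factor is the acyclic complex $\FF\xrightarrow{1}\FF$. If they read $0,0,1,1$ in cyclic order, exactly one smoothing is possible and the factor is $\FF$. In all other cases the factor is zero. So the homology has one generator for each edge coloring that changes along both strands at every crossing.

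Shade the regions of $\RR^2\setminus D$ in checkerboard fashion, with the unbounded region white. Given a twisted orientation, exactly one of the two lifts of each edge has a black region on its left. Choosing this lift defines a bijection from twisted orientations to the edge colorings just described.

A Reidemeister equivalence preserves the colors of the edges leaving the disk in which it takes place, and of those outside it. These colors determine $o$, which gives the second assertion. A saddle acts non-trivially exactly when the two edges it joins have the same color, that is, when $o$ extends over it.
\end{proof}

\section{Heegaard diagrams and twisted links}\label{sec:links}

\subsection{Definition of the invariant}
Let $(M,\ell,w)$ be as in the introduction. Since $M\subset S^3$ has connected boundary, it is irreducible and $H_2(M;\FF)=0$. If $[\ell]\ne0$ in $H_1(M;\FF)$, or if $w(\ell)\ne0$, then $\chi(M,\ell,w)=-\infty$, and we put $s_N=-\infty$. From now on we exclude these cases and fix a $w$-orientation $o_\ell$ of $\ell$.

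Write $M$ as a handlebody $H$ with $2$-handles attached along curves $\beta_j\subset\partial H$ disjoint from $\ell$. Choose meridian disks $\Delta_i$ which cut $H$ into a ball $B$. The classes $[\beta_j]$ form a basis of the kernel of $H_1(H;\FF)\to H_1(M;\FF)$. So for each $N\ge0$ there are unique numbers $N_j\in\{N,N+1\}$ such that
\[
L=\ell\cup\bigcup_j(\text{$N_j$ parallel copies of }\beta_j)
\]
is null-homologous mod $2$ in $H$. Then $L$ meets $\Delta_i$ in an even number $2p_i$ of points. Put $p=\sum p_i$.

The link $L$ lies in a subsurface of $\partial H$ consisting of a planar part in $\partial B$ and one band along each $1$-handle. The $i$-th band carries $2p_i$ parallel strands. Immerse this subsurface in $\Pi$ as follows. Embed the planar part in a disk of $\Pi$. Let the bands cross over the planar part, and over one another, in general position. Wind the bands around the origin so that $\hat\Pi$ pulls back to the double cover defined by $w$.

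The image of $L$ is a link diagram with an even number $c$ of crossings, each of which involves a band. Put $\nu=c+1$. In each band choose a box free of crossings, and insert there the braid $\FT_{2p_i}^{\,\nu}$, where $\FT_m$ is the positive full twist on $m$ strands. Call the result $D_N$. Full twists are pure braids, so the twisted orientations of $D_N$ are the $w$-orientations of $L$.

We normalize each box by
\begin{equation}\label{eq:norm}
\br{\FT^\nu_{2p_i}}[-2\nu p_i^2]\{-2\nu p_i(p_i+1)\},
\end{equation}
and the remaining $c$ crossings by $[-c/2]\{-c/2\}$. These are the usual shifts for an orientation in which half of the strands of each band point each way. Let $\mathcal C(D_N)$ denote $V\br{D_N}$ with this normalization.

\begin{definition}\label{def:s}
Let $\Lambda$ be the linear form on the homology of $\mathcal C(D_N)$ with $\Lambda[o]=1$ if $o$ restricts to $o_\ell$ on $\ell$, and $\Lambda[o]=0$ otherwise. Define
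\[
s(D_N)=\max\{q(z)\mid z\in\mathcal C^0(D_N),\ dz=0,\ \Lambda[z]=1\},
\]
\[
s_N(M,\ell,w)=s(D_N)+\sum_jN_j .
\]
\end{definition}

\subsection{The complex of a full twist}
A \emph{flat tangle} is a tangle diagram without crossings. Its \emph{through-degree} is the number of arcs joining bottom to top. The product $XY$ places $X$ on top of $Y$, and $X\sqcup1$ adds a vertical strand on the right. Estimates of the following kind are due to Sto\v si\'c \cite{Sto} and Rozansky \cite{Roz}. We include a proof of the form that we need.

\begin{lemma}\label{lem:degree}
For $m,\nu\ge1$, the complex $\br{\FT_m^\nu}$ is homotopy equivalent to a bounded complex of flat tangles without circles, in which tangles of through-degree $j$ occur only in homological degrees at most $\nu(m^2-j^2)/2$.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=1$ is trivial. Let $J_m=\sigma_{m-1}\cdots\sigma_1\sigma_1\cdots\sigma_{m-1}$, so that $\FT_m^\nu=J_m^\nu(\FT_{m-1}^\nu\sqcup1)$. Consider a term of through-degree $j$ in the complex already found for $m-1$. Write it as $YY'$, where $Y$ consists of $j$ through-strands and $(m-1-j)/2$ cups.

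Sliding these cups through $J_m^\nu$ takes $\nu(m-1-j)$ second Reidemeister moves, and it turns $J_m^\nu(Y\sqcup1)$ into $(Y\sqcup1)J_{j+1}^\nu$. The identity resolution of $J^\nu_{j+1}$ has degree $0$. It contributes a tangle of through-degree $j+1$, in total degree at most
\[
\frac{\nu((m-1)^2-j^2)}2+\nu(m-1-j)=\frac{\nu(m^2-(j+1)^2)}2 .
\]
Every other resolution has through-degree at most $j-1$ and degree at most $2\nu j$. Its total degree is therefore at most $\nu(m^2-(j-1)^2)/2$.

Replacing the terms of an iterated mapping cone by homotopy equivalent complexes preserves its homotopy type. Doing this for every term and removing circles completes the induction.
\end{proof}

Fix a box with $2p_i$ strands, and let $P$ be the complex of Lemma \ref{lem:degree} with the shift \eqref{eq:norm}. Then $P$ lies in degrees at most $0$, and its terms of positive through-degree lie in degrees at most $-2\nu$.

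A \emph{matching} $a$ is a flat tangle consisting of $p_i$ cups, and $\bar a$ is its reflection. A flat tangle of through-degree zero without circles has the form $a\bar b$. A full twist on top of a matching can be undone by an isotopy, so there is a graded equivalence $e_a\colon a\to Pa$. Let $\varepsilon_a\colon a\bar a\to1$ consist of $p_i$ saddles, and define the grading-preserving chain map
\[
\iota_a=(P\varepsilon_a)\circ(e_a\bar a)\colon\ a\bar a\{-p_i\}\longrightarrow P .
\]

\begin{lemma}\label{lem:factor}
The inclusion $P^0\to P$ is homotopic to a grading-preserving composite
\[
P^0\longrightarrow\bigoplus_a a\bar a\{-p_i\}\xrightarrow{\ \sum\iota_a\ }P .
\]
\end{lemma}

\begin{proof}
The inclusion is a chain map because $P^1=0$. Each summand of $P^0$ is a shift of some $a\bar b$. For every flat tangle $X$, bending the boundary of a cobordism gives an isomorphism
\[
\Hom(a,Xb)\to\Hom(a\bar b,X),\qquad v\mapsto(X\varepsilon_b)\circ(v\bar b).
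\]
It is natural in $X$ and lowers the grading by $p_i$. Thus the inclusion of $a\bar b$ in $P$ comes from a homogeneous chain map $v\colon a\to Pb$. Since $e_b$ is an equivalence, $v$ is homotopic to $e_b\circ v_0$ for some homogeneous $v_0\colon a\to b$. So the inclusion is homotopic to $\iota_b\circ(v_0\bar b)$.
\end{proof}

\section{Evaluation of the invariant}\label{sec:states}

A \emph{state} $a=(a_i)$ is a choice of a matching for every band. Let $D_a$ be obtained from $D_N$ by putting $a_i\bar a_i$ in the $i$-th box. Retracting the cups and caps along the bands removes all crossings of $D_a$ by $c/2$ second Reidemeister moves. The result is a crossingless diagram $L_a$ in a disk of $\Pi$, which we may also view as a system of curves in $\partial B$.

These curves bound disjoint disks in $B$. Gluing the disks across each $\Delta_i$ along the arcs of $a_i$ gives a surface $S_a\subset H$ with
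\[
\partial S_a=L,\qquad\chi(S_a)=|L_a|-p .
\]
For a non-empty compact surface $S$, put
\[
\mu(S)=\chi(S)-2(|S|-1).
\]

\begin{proposition}\label{prop:states}
$s(D_N)$ is the maximum of $\mu(S_a)$ over the states $a$ for which $S_a$ is $w$-orientable.
\end{proposition}

\begin{proof}
Combining the retraction with the maps $\iota_{a_i}$ gives filtered chain maps
\[
I_a\colon V(L_a)\{-p\}\longrightarrow\mathcal C(D_N),
\]
whose domains lie in homological degree $0$.

\smallskip
\emph{Step 1. Every cycle $z$ of degree $0$ is homologous to a sum $\sum_aI_a(f_a)$ with $q(f_a)-p\ge q(z)$ for all $a$.}

Replace each box by its complex $P_i$. This gives a complex $\mathcal X$ which is filtered homotopy equivalent to $\mathcal C(D_N)$. It is an iterated mapping cone, with one piece for each choice of a summand of $P_i^{d_i}$ in every box. The piece is the cube of the remaining $c$ crossings, shifted by $d=\sum d_i\le0$. The pieces with $d=0$ form a subcomplex $\mathcal X_0$.

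Consider a piece with $d<0$. If some chosen tangle has positive through-degree, then $d\le-2\nu$, so the piece lies in degrees at most $-2\nu+c/2<0$. Otherwise all cups and caps can be retracted along the bands, and the piece is filtered homotopy equivalent to a complex concentrated in degree $d$. Hence $\mathcal X/\mathcal X_0$ is filtered homotopy equivalent to a complex in negative degrees.

Regard $z$ as a cycle of $\mathcal X$. Its image in the quotient is then the boundary of an element $y$ with $q(y)\ge q(z)$. As a filtered vector space, $\mathcal X$ is the direct sum of $\mathcal X_0$ and the quotient, so we may regard $y$ as an element of $\mathcal X$. The cycle $z-dy$ lies in $\mathcal X_0$, and $q(z-dy)\ge q(z)$.

Apply Lemma \ref{lem:factor} in every box. It shows that, up to homotopy, the inclusion $\mathcal X_0\to\mathcal X$ factors by filtered maps through the sum of the complexes of the diagrams $D_a$, shifted by $\{-p\}$. Each of these is filtered homotopy equivalent to $V(L_a)\{-p\}$. This proves Step 1.

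\smallskip
\emph{Step 2. Evaluation of $\Lambda\circ I_a$.}

The colorings of $L_a$ are its twisted orientations, by Lemma \ref{lem:basis}. The map $I_a$ is a composite of Reidemeister equivalences and $p$ saddles. A twisted orientation of $L_a$ extends over these saddles precisely when it extends to a $w$-orientation of $S_a$. Lemma \ref{lem:basis} therefore gives
\begin{equation}\label{eq:eval}
\Lambda[I_a f]=\sum_{o\in A_a}f(o),
\end{equation}
where $A_a\subset\Col(L_a)$ is the set of $w$-orientations of $S_a$ which induce $o_\ell$.

If $S_a$ is not $w$-orientable, then $A_a$ is empty. Otherwise $A_a$ is an affine subspace of dimension $e=|S_a|-1$, since the components not containing $\ell$ can be reversed independently. A polynomial of degree less than $e$ has sum zero over an $e$-dimensional affine space over $\FF$. On the other hand, choose one circle of $L_a$ in each component of $S_a$ not containing $\ell$. The product of their color coordinates has degree $e$ and sum $1$ over $A_a$. So the largest value of $q(f)-p$ for which \eqref{eq:eval} is non-zero equals
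\[
|L_a|-2e-p=\mu(S_a).
\]

Since $I_a$ is filtered, $s(D_N)\ge\mu(S_a)$ for every $w$-orientable $S_a$. Conversely, if $\Lambda[z]=1$, then $\Lambda[I_af_a]=1$ for one of the terms in Step 1. For this term $S_a$ is $w$-orientable and $q(z)\le\mu(S_a)$.
\end{proof}

\begin{example}
Let $M$ be a solid torus, and let $\ell$ wind twice around it. There is one state $a$. The diagram $L_a$ is a single circle and $S_a$ is a M\"obius band. Thus $s_N=0$ if $w\ne0$, and $s_N=-\infty$ if $w=0$. It is the puncture that makes the one-sided surface visible.
\end{example}

\begin{proposition}\label{prop:surfaces}
The sequence $s_N(M,\ell,w)$ is non-decreasing and is bounded above by $\chi(M,\ell,w)$. It equals $\chi(M,\ell,w)$ if some surface realizing this maximum meets each co-core transversely in at most $N$ points.
\end{proposition}

\begin{proof}
Let $\mathcal S_N$ be the set of $w$-orientable surfaces in $M$ with boundary $\ell$, possibly disconnected, which meet the $j$-th $2$-handle in $N_j$ copies of its core. We claim that
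\begin{equation}\label{eq:mu}
s_N(M,\ell,w)=\max_{S\in\mathcal S_N}\mu(S).
\end{equation}
Capping off a $w$-orientable $S_a$ with cores gives a member of $\mathcal S_N$ and adds $\sum N_j$ to $\mu$. This proves one inequality, by Proposition \ref{prop:states}.

For the other, note that $\mu$ does not decrease when a surface is surgered along a disk, or when a closed component is discarded. Both operations preserve $w$-orientability. Given $S\in\mathcal S_N$, first surger along the circles of $S\cap\Delta_i$, innermost first. Then surger along disks parallel to $\partial B$ until $S\cap B$ consists of disks and closed surfaces, and discard the latter. The remaining arcs in the disks $\Delta_i$ define a state $a$, and the new surface meets $H$ in a copy of $S_a$. This proves \eqref{eq:mu}.

Closed surfaces have $\chi\le2$, so $\mu(S)$ is at most the Euler characteristic of the component containing $\ell$. Hence $s_N\le\chi(M,\ell,w)$. Adding a small sphere which meets one $2$-handle in two cores does not change $\mu$. Hence $s_N\le s_{N+1}$.

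Finally, let $S$ be a connected maximizing surface meeting the $j$-th co-core in $N_j'\le N$ points. After an isotopy it meets the $j$-th handle in $N'_j$ cores. The boundary of $S\cap H$ is null-homologous mod $2$ in $H$, so $N_j'\equiv N_j\pmod 2$. Adding small spheres gives a member of $\mathcal S_N$ with $\mu=\chi(S)$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:bound}

It remains to find a maximizing surface that meets the co-cores in few points. We show that one can be chosen to be a fundamental normal surface. The point requiring care is that a summand of a $w$-orientable normal surface need not be $w$-orientable.

The \emph{weight} of a surface is the number of its intersections with the $1$-skeleton. A normal sum $A+A'$ is in \emph{reduced form} if it cannot be written as a sum of surfaces isotopic to $A$ and $A'$ with fewer curves of intersection. Its \emph{patches} are the pieces obtained by cutting $A$ and $A'$ along $A\cap A'$. We use three known facts about a triangulated compact orientable irreducible $3$-manifold $M$.

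\begin{enumerate}
\item[(N1)] Let $\Gamma$ be a subcomplex of the $1$-skeleton of $\partial M$ with $\partial M\setminus\Gamma$ incompressible. Let $S$ be a connected normal surface, possibly one-sided, which is incompressible and has no essential boundary compression disjoint from $\Gamma$. Suppose that $S$ has least weight under isotopies preserving $\Gamma$. If $S=A+A'$ is in reduced form, then no patch is a disk disjoint from $\Gamma$. See \cite[Section 4.1]{Mat} and \cite[Section 12]{Lac}; the lemma originates in \cite{JO}.
\item[(N2)] If all curves of $A\cap A'$ are switched and at least one switch is irregular, the result has a \emph{return}. This is an arc in a face which cuts off a disk with a subarc of an edge \cite{Mat,Lac}.
\item[(N3)] If there are $\tau$ tetrahedra, each normal coordinate of a fundamental surface is at most $\tau2^{7\tau+2}$ \cite[Lemma 6.1]{HLP}.
\end{enumerate}

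\begin{proposition}\label{prop:fundamental}
Suppose that $\chi(M,\ell,w)>-\infty$, and fix an adapted triangulation. Then the maximum $\chi(M,\ell,w)$ is attained by a fundamental normal surface.
\end{proposition}

\begin{proof}
Among the connected $w$-orientable surfaces with boundary $\ell$ and maximal Euler characteristic, choose $S$ of least weight. It is incompressible, because otherwise we could compress it and keep the component containing $\ell$. The curve $\ell$ meets each edge at most once, so an edge met twice by $S$ is not in $\partial M$. The usual normalization therefore makes $S$ normal by an isotopy fixing $\ell$. For the same reason, a return on any surface with boundary $\ell$ allows its weight to be reduced.

Let $\Gamma$ be the whole $1$-skeleton of $\partial M$. Each boundary triangle contains at most one arc of $\ell$. So a boundary compression disjoint from $\Gamma$ can be slid to a compression, and is inessential. Thus (N1) applies to $S$.

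Suppose that $S=A+A'$ with both summands non-empty, and choose such a sum with $|A\cap A'|$ minimal. Since $\ell$ is connected and meets each edge at most once, we may assume that $\partial A=\ell$ and that $A'$ is closed. Since $S$ is connected, every component of either summand meets the other summand. The patch containing $\ell$ has a further boundary curve, so it is not a disk. By (N1), no other patch is a disk. Therefore every surface assembled from patches has non-positive Euler characteristic on each component.

The closed surface $A'\subset S^3$ is two-sided. As $M$ is orientable, each curve of $A\cap A'$ is then two-sided in both summands. Along it, two sheets of $S$ are joined by an exchange annulus. Fix a $w$-orientation of $S$, and view it locally as a transverse orientation. Call the curve \emph{coherent} if the transverse orientations of the two sheets point the same way across the exchange annulus.

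Suppose that some curve is not coherent. Make the irregular switch along every incoherent curve and the regular switch along the others. The resulting surface $S'$ is $w$-orientable, and it has the same boundary, Euler characteristic and weight as $S$. Its component $S''$ containing $\ell$ satisfies $\chi(S'')\ge\chi(S)$, since the other components have $\chi\le0$. By the choice of $S$, the surface $S''$ carries all the weight of $S'$. So the return given by (N2) lies on $S''$, and its weight can be reduced. This is a contradiction.

Hence all curves are coherent. The $w$-orientations of the patches then fit together to a $w$-orientation of $A$. The surface $A'$ and the closed components of $A$ have $\chi\le0$. So the component of $A$ containing $\ell$ has Euler characteristic at least $\chi(S)$. It has smaller weight than $S$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
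If $\chi(M,\ell,w)=-\infty$, the theorem follows from Proposition \ref{prop:surfaces}. Otherwise take the surface given by Proposition \ref{prop:fundamental}. There are $7\tau$ types of normal disks, each with at most four vertices. By (N3), the weight of the surface is at most $28\tau^22^{7\tau+2}\le2^{14\tau}$. The co-cores lie in the $1$-skeleton, so Proposition \ref{prop:surfaces} applies for all $N\ge2^{14\tau}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:band}}\label{sec:main}

A connected diagram of a knot or spatial graph gives a Heegaard diagram of its exterior. Drill out a short vertical tunnel at each crossing. What remains is the exterior of a connected planar graph, which is a handlebody $H$, and the bounded regions of the diagram provide the disks $\Delta_i$. The tunnels are the co-cores of the $2$-handles.

Suppose that the diagram has $O(n)$ crossings and vertices. Suppose also that $\ell$ is obtained from a blackboard parallel of a cycle by $O(n)$ Dehn twists about meridians. Then one can construct an adapted triangulation with $O(n)$ tetrahedra. The regions and tunnels give a cell decomposition of size $O(n)$, and each Dehn twist costs a bounded number of cells in a collar of the boundary. Subdivide barycentrically so that $\ell$ is a full subcomplex, and push $\ell$ to one side.

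We also use the formula of Gordon and Litherland \cite{GL}. If a knot $J$ has a spanning surface $G$ with boundary slope $t$, then $\sigma(J)$ differs by $\pm t/2$ from the signature of a form on $H_1(G)$. Hence
\begin{equation}\label{eq:GL}
|t|\le2\,b_1(G)+2|\sigma(J)| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k$, $\check\delta$ and $\check\delta^c$ be the images in $S^3/h$ of $K$, of $\delta$ and of the other half of the axis. They are the edges of the $\theta$-curve. Put $\check K=k\cup\check\delta$. The meridians $m_k$, $m_\delta$, $m_c$ of the three edges cut $\partial Q$ into two pairs of pants.

Consider the curves in $\partial Q$ which meet $m_k$ and $m_\delta$ once each and miss $m_c$. Any two of them differ by Dehn twists about $m_k$ and $m_\delta$. Such a curve cobounds a collar with $\check K$. It has a linking number $t$ with $\check K$, and the preimage of the collar determines a framing of $K$.

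A twist about either meridian changes $t$ by one. A twist about $m_k$ changes the framing of $K$ by two, while a twist about $m_\delta$ leaves it unchanged. The zero framing occurs, because invariant Seifert surfaces exist. So for each $t\in\ZZ$ there is exactly one such curve with linking number $t$ and framing zero. This is the curve $\ell_t$.

By \cite[Propositions 3.2 and 4.1]{HHS}, the quotients of invariant Seifert surfaces for $(K,h,\delta)$ are exactly the spanning surfaces $G$ of $\check K$ which miss the interior of $\check\delta^c$ and whose orientation character is the mod $2$ linking number with the axis. The genus upstairs is $b_1(G)=1-\chi(G)$. The condition on the orientation character says that $G\cap Q$ is $w$-orientable. The boundary of $G\cap Q$ is some $\ell_t$, and conversely every connected $w$-orientable surface in $Q$ bounded by some $\ell_t$ extends to such a $G$. Therefore
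\begin{equation}\label{eq:quot}
g(K,h,\delta)=1-\max_{t\in\ZZ}\chi(Q,\ell_t,w).
\end{equation}

Seifert's algorithm applied to the intravergent diagram yields an invariant surface \cite[Section 3.1]{HHS}, so $g(K,h,\delta)\le n/2$. The quotient diagram of $\check K$ has $(n-1)/2$ crossings, so $|\sigma(\check K)|\le n/2$. By \eqref{eq:GL}, the maximum in \eqref{eq:quot} is attained with $|t|\le2n$.

To draw the $\theta$-curve, add to the diagram of $\check K$ an arc representing $\check\delta^c$. It passes over the diagram from the center to the unbounded region and returns underneath. The result has $O(n)$ crossings, and we use the associated Heegaard diagram. For $|t|\le2n$, the curve $\ell_t$ differs from a blackboard parallel by $O(n)$ twists. So there are adapted triangulations with $\tau=O(n)$, and Theorem \ref{thm:general} turns \eqref{eq:quot} into the asserted formula.
\end{proof}

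\begin{proof}[Proof of Corollary \ref{cor:question}]
Take the right-hand side of Theorem \ref{thm:main} with $N=2^{14\tau}$, where $\tau$ is the size of the largest triangulation just constructed. It is computed by linear algebra in finitely many finite complexes. By the theorem it is independent of all choices and equals the equivariant genus.

The equivariant connected sum of a non-trivial strongly invertible knot with its inverse in the equivariant concordance group is a non-trivial equivariantly slice knot \cite{Sak}. The invariant is positive on this knot and vanishes on the trivial knot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Every spanning surface $G$ of $K$ is Poincar\'e dual to $w$ in $E$. Since $E$ is orientable, the orientation character of $G$ is the restriction of $w$, so $G$ is $w$-orientable. Hence $b(K)=1-\max_t\chi(E,\lambda_t,w)$. Both $b(K)$ and $|\sigma(K)|$ are at most $2g(K)\le n$. By \eqref{eq:GL}, the maximum is attained with $|t|\le4n$. Apply Theorem \ref{thm:general}, enlarging $C$ if necessary.
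\end{proof}

\section{The size of the links}\label{sec:size}

For $N=2^{Cn}$, the diagrams in Theorem \ref{thm:main} can be drawn with $2^{O(n)}$ crossings. For smaller $N$, the right-hand side of the formula is an upper bound for the equivariant genus, by Proposition \ref{prop:surfaces}. So the theorem determines the equivariant genus, but it does not supply quick lower bounds.

The exponential size comes only from the $2$-handles, and the variants of Edmonds' theorem in \cite{HHS} sometimes remove them. Let $F$ be a minimal genus Seifert surface whose interior is disjoint from $h(F)$; one exists by \cite[Theorem 1.3]{HHS}. Let $M_F\subset Q$ be the part of $Q$ covered by the region between $F$ and $h(F)$ that contains $\delta$. By \cite[Theorem 1.4]{HHS}, formula \eqref{eq:quot} remains true with $M_F$ in place of $Q$. If $M_F$ is a handlebody, no parallel curves are needed, and Proposition \ref{prop:surfaces} gives
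\[
g(K,h,\delta)=1-\max_{|t|\le2n}s_0(M_F,\ell_t,w).
\]
Here each diagram represents a knot, and its size is polynomial in that of the Heegaard diagram of $(M_F,\ell_t)$. This suggests the following problem.

\begin{question}
Can the equivariant genus of every marked strongly invertible knot be read from the twisted Bar-Natan homology of naturally associated links whose size is polynomial in the crossing number?
\end{question}

\end{document}
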